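\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ird}{\int_{\R^d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\erf}{erf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the large-time estimates for the Dirichlet heat
  equation in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the uniform large-time estimates of Ca\~nizo,
  G\'arriz and Quir\'os for the heat equation outside a bounded set, with
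  zero boundary values. One application of Duhamel's formula shows that the
  Dirichlet heat kernel, weighted by the harmonic profile, is close in $L^1$
  to the free kernel. The symmetry of the kernel then turns this into a
  uniform estimate. The argument treats all dimensions $d\geq 2$ together,
  and needs neither entropy methods nor earlier sharp bounds on the kernel.
  It also removes the logarithmic Sobolev hypothesis from the original
  theorem, and gives the rates conjectured by its authors, or better ones in
  dimensions $3$ and $4$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Precedents and informal discussion of results}

This paper concerns the behaviour as $t\to+\infty$ of the solution to
\begin{equation}
  \label{eq:heat}
  \p_t u=\Delta u \ \text{ in } (0,\infty)\times\Omega,
  \qquad u=0 \ \text{ on } (0,\infty)\times\p\Omega,
  \qquad u(0,\cdot)=u_0 .
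\end{equation}
In dimension $d=1$ the domain is a half-line $\Omega=(x_0,+\infty)$. For
$d\geq2$ our only assumption is that
\begin{equation}
  \label{eq:domain}
  \begin{gathered}
    \Omega=\R^d\setminus\overline U \text{ is connected, where}\\
    U\neq\emptyset \text{ is a bounded open set of class } \mathcal C^2 .
  \end{gathered}
\end{equation}
For integrable $u_0$, the \emph{standard solution} is
\[
  u(t,x)=S_tu_0(x):=\int_\Omega p_\Omega(t,x,y)u_0(y)\dd y,
\]
where $p_\Omega$ is the Dirichlet heat kernel. Its asymptotic shape involves
the Gaussian $\Gamma(t,x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and the
\emph{harmonic profile} $\phi$. The latter is the positive harmonic function
in $\Omega$ which vanishes on $\p\Omega$ and is normalised by $\phi(x)\to1$
(if $d\geq3$) or $\phi(x)/\log|x|\to1$ (if $d=2$) as $|x|\to+\infty$. If
$d=1$, then $\phi(x)=x-x_0$.

\paragraph{Known results for kernels.}
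Two-sided Gaussian bounds on $p_\Omega$ are due to Grigor'yan and
Saloff-Coste \cite{GS}, Zhang \cite{Zhang}, and Gyrya and Saloff-Coste
\cite{GySC}. Collet, Mart\'inez and San Mart\'in \cite{CMS} found the
asymptotic form of $p_\Omega(t,x,y)$ for fixed $x,y$. Uchiyama \cite{U}
extended it to points which move with $t$, using estimates on Brownian hitting
distributions. In the plane he obtained a relative error of order
$\log\log t/\log t$ in the diffusive region, and for $d\geq3$ he remarked that
his method would yield some negative power of $t$.

\paragraph{Known results for solutions.}
Convergence to the asymptotic profile, without a rate, was studied by Herraiz
\cite{H} and by Dom\'inguez-de-Tena and Rodr\'iguez-Bernal \cite{DR}. The
quantitative theorem which we revisit is the main result of Ca\~nizo, G\'arriz
and Quir\'os \cite[Theorem 1.2]{CGQ}. Their proof, the only one we know,
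follows the relative entropy of a rescaled solution with respect to a moving
equilibrium. It uses the Gaussian bounds above, and it assumes a uniform
logarithmic Sobolev inequality for these equilibria
\cite[Hypothesis 1.1]{CGQ}, which they verify for suitable deformations of a
ball. The constant $\lambda$ in that inequality determines their rate.

We replace this machinery by one barrier and two identities, namely
\eqref{eq:duhamel} and \eqref{eq:three} below. No result from the works just
cited is used in the proofs.

\subsection{Main uniform estimates}

As in \cite{CGQ}, we write
\[
  m_\phi:=\int_\Omega u_0\phi\dd x,\qquad
  M_{1,\phi}:=\int_\Omega(1+|x|)\,u_0\phi\dd x,\qquad
  \frac1{k_t}:=\int_\Omega\phi(x)^2\,\Gamma(t,x)\dd x .
\]
Our rates are expressed through the function
\[
  \eps(t):=
  \begin{cases}
    1/\log(1+t) & \text{if } d=2,\\
    t^{-1/2}\log(1+t) & \text{if } d=3,\\
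    t^{-1/2} & \text{if } d\geq4 .
  \end{cases}
\]

\begin{thm}[Uniform estimates of solutions]
  \label{thm:main}
  Let $\Omega$ satisfy \eqref{eq:domain} if $d\geq2$, and let
  $\Omega=(x_0,+\infty)$ if $d=1$. Let $u$ be the standard solution to
  \eqref{eq:heat} with $0\leq u_0\in L^1(\Omega;(1+\phi)\dd x)$. The following
  bounds hold for all $t\geq2$ and $x\in\Omega$.
  \begin{enumerate}
  \item[\rm(i)] If $d\geq3$,
    \[
      |u(t,x)-m_\phi\phi(x)\Gamma(t,x)|
      \leq C\phi(x)M_{1,\phi}\,t^{-d/2}\eps(t).
    \]
  \item[\rm(ii)] If $d=2$ and $x_0$ is any point of $\R^2\setminus\Omega$,
    \[
      |u(t,x)-k_tm_\phi\phi(x)\Gamma(t,x)|
      \leq\frac{C\phi(x)}{t(\log t)^2}
      \left(\frac{m_\phi}{\log t}
        +\frac{M_{1,\phi}+m_\phi|x_0|}{\sqrt t}\right).
    \]
  \item[\rm(iii)] If $d=1$, $M>0$ and $|x_0|\leq M\sqrt t$,
    \[
      |u(t,x)-k_tm_\phi\phi(x)\Gamma(t,x)|
      \leq\frac{C\phi(x)}{t^2}\,(M_{1,\phi}+m_\phi|x_0|).
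    \]
  \end{enumerate}
  In {\rm(i)} and {\rm(ii)} the constant $C$ depends only on $d$ and $\Omega$,
  and does not change when $\Omega$ is translated. In {\rm(iii)} it depends
  only on $M$.
\end{thm}

\begin{rem}[Comparison with the original statement]
  Theorem 1.2 of \cite{CGQ} has $t^{-\lambda/4}$ in place of $\eps(t)$ in (i)
  and of $t^{-1/2}$ in (ii), where $0<\lambda<2$, and $\lambda<d-2$ if
  $d\geq3$. Now $t^{-1/2}\leq t^{-\lambda/4}$, and for $d=3$ we have
  $\eps(t)\leq Ct^{-1/4}\leq Ct^{-\lambda/4}$. Part (iii) is unchanged; on the
  role of $M$, see Remark~\ref{rem:M}. Thus Theorem~\ref{thm:main} contains
  the original theorem, and does without its Hypothesis~1.1.
\end{rem}

\begin{rem}[Rates]
  The decay conjectured for (i) in \cite[Remark 1.4]{CGQ} is $t^{-7/4}$ for
  $d=3$, $t^{-5/2}\log t$ for $d=4$, and $t^{-(d+1)/2}$ for $d\geq5$. We obtain
  $t^{-2}\log t$ for $d=3$ and $t^{-(d+1)/2}$ for all $d\geq4$. We do not claim
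  that the logarithm is necessary when $d=3$.
\end{rem}

For $d\geq2$ we first prove an estimate for the kernel. Fix a point $x_*\in U$,
which is moved along with $U$ under translations, and for $t\geq2$ set
\begin{align*}
  \kappa_t&:=1, & \omega(t,y)&:=\eps(t) &&\text{if } d\geq3,\\
  \kappa_t&:=\frac4{(\log t)^2}, &
  \omega(t,y)&:=\frac1{\log t}\Big(1+\frac{|y-x_*|}{\sqrt t}\Big)
  &&\text{if } d=2 .
\end{align*}

\begin{thm}[Uniform estimates of the heat kernel]
  \label{thm:kernel}
  Let $d\geq2$ and assume \eqref{eq:domain}. There is a constant $C$, invariant
  under translations of $\Omega$, such that for all $t\geq2$ and
  $x,y\in\Omega$,
  \[
    \left|\frac{p_\Omega(t,x,y)}{\phi(x)\phi(y)}-\kappa_t\Gamma(t,x-y)\right|
    \leq C\kappa_t\,t^{-d/2}\,\omega(t,y).
  \]
\end{thm}

In particular, the exponent in the kernel estimates of
\cite[Corollary 1.9]{CGQ} can be chosen independently of $y$, a point which
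was left open there.

\subsection{Strategy and $L^1$ estimates}

We extend $\phi$ and $p_\Omega$ by zero outside $\Omega$. The key step is the
following bound, which is uniform in the starting point $x$.

\begin{thm}[Weighted $L^1$ estimate]
  \label{thm:L1}
  Let $d\geq2$ and assume \eqref{eq:domain}. There is a constant $C$, invariant
  under translations of $\Omega$, such that for all $t\geq1$ and $x\in\Omega$,
  \[
    \ird\left|\frac{\phi(z)}{\phi(x)}\,p_\Omega(t,x,z)-\Gamma(t,x-z)\right|\dd z
    \leq C\eps(t).
  \]
\end{thm}

The reason is that multiplying a free solution by $\phi$ produces the right
boundary values, at the cost of a source term proportional to $\nabla\phi$.
This source decays away from the hole, so a crude upper bound on $S_t$ is
enough to control it. To reach Theorem~\ref{thm:kernel} we cut the time
interval in two and apply Theorem~\ref{thm:L1} once from $x$ and once from $y$.

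Several ingredients have a history. The first kernel in Theorem~\ref{thm:L1} is
Doob's transform \cite{Doob} of $p_\Omega$, which is also basic to \cite{GySC}
and \cite{CGQ}. Duhamel's formula with source $\nabla\phi\cdot\nabla\Gamma$
appears in \cite[Section~7]{CGQ}, where it upgrades an $L^1$ estimate already
obtained by entropy methods. Our observation is that, applied to arbitrary
bounded data, it proves the $L^1$ estimate itself. Bounding a killed kernel by
two survival probabilities, as in \eqref{eq:split2}, is a standard device; see
for instance \cite{BGR}. So is the use of time splitting and reversal to prove
local limit theorems; see \cite{DW} and \cite{U}. The logarithmic decay of the
survival probability in the plane goes back to Hunt \cite{Hunt}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} proves three elementary lemmas.
Section~\ref{sec:L1} contains the proof of Theorem~\ref{thm:L1}, and
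Section~\ref{sec:uniform} those of Theorems~\ref{thm:kernel}
and~\ref{thm:main}. Dimension $1$ is an explicit calculation, left to the end.

\section{Some preliminary estimates}
\label{sec:prelim}

Until Section~\ref{sec:d1} we take $d\geq2$. We write $A\lesssim B$ if
$A\leq CB$ with $C$ depending only on $d$ and the set $U-x_*$. All constants
are therefore invariant under translations. We put
\[
  r(x):=1+|x-x_*|,\qquad T_tf:=\Gamma(t,\cdot)*f .
\]

We use only the following textbook facts (see \cite{Davies,Friedman,GT}),
together with the maximum principle. The kernel $p_\Omega$ is continuous and
symmetric, has the semigroup property, and satisfies
$0\leq p_\Omega(t,x,y)\leq\Gamma(t,x-y)$. On $L^2(\Omega)$ the generator of
$S_t$ is $\Delta$, with domain $\{w\in H^1_0(\Omega):\Delta w\in L^2(\Omega)\}$.
For $f\in\mathcal C_c(\Omega)$, the function $S_tf$ solves \eqref{eq:heat}
classically and is continuous on $[0,\infty)\times\overline\Omega$. A function
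$g$ harmonic in a ball $B_\rho(x)$ satisfies
$|\nabla g(x)|\leq d\rho^{-1}\sup|g|$. Finally, since $\p\Omega$ is
$\mathcal C^2$, the profile $\phi$ is $\mathcal C^1$ up to $\p\Omega$, and
$\nabla\phi\neq0$ there by Hopf's lemma.

\subsection{Estimates on the harmonic profile}

The first lemma is well known (compare \cite[Section~3.1]{CGQ} and
\cite[Section~2]{DR}); we include the usual argument.

\begin{lem}
  \label{lem:phi}
  \begin{enumerate}
  \item[\rm(i)] On $\R^d$ we have $|\phi-\log r|\lesssim1$ if $d=2$, and
    $0\leq1-\phi\lesssim r^{2-d}$ if $d\geq3$.
  \item[\rm(ii)] On $\Omega$ we have $|\nabla\phi|\lesssim r^{1-d}$.
  \item[\rm(iii)] For some $\delta>0$ the set
    $N:=\{x\in\Omega:\phi(x)<\delta\}$ is bounded, and
    $|\nabla\phi|\geq\delta$ on $N$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Translate so that $x_*=0$, and choose $a,R>0$ with
  $B_a(0)\subset U\subset B_R(0)$. If $d\geq3$, the maximum principle shows that
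  $g:=1-\phi$ satisfies $0\leq g\leq(R/|x|)^{d-2}$ in $\Omega$. If $d=2$, let
  $g:=\phi-\log|x|$. For $\alpha>0$ the harmonic functions
  $\pm g-\alpha\log(|x|/a)$ tend to $-\infty$ at infinity, so they are at most
  $\max_{\p\Omega}|g|$. Letting $\alpha\to0$, we find that $g$ is bounded.
  This proves (i), since $r$ is comparable to $|x|$ on $\Omega$ and bounded on
  $\overline U$.

  In both cases $|g|\lesssim|x|^{2-d}$. The gradient estimate for $g$ in
  $B_{|x|/2}(x)$ gives (ii) for $|x|\geq2R$, and $\nabla\phi$ is bounded on the
  rest of $\Omega$. For (iii), note that $|\nabla\phi|$ has a positive lower
  bound near $\p\Omega$, and $\phi$ has one away from $\p\Omega$.
\end{proof}

\subsection{Upper bounds for the semigroup and the kernel}

We shall use several times that, for $j\in\{0,1,\dots,d-1\}$,
\begin{equation}
  \label{eq:free}
  \|T_t(r^{-j})\|_\infty\lesssim(1+t)^{-j/2},\qquad t>0 .
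\end{equation}
Indeed, the left-hand side is at most $1$. Splitting the convolution at
$|z-x_*|=\sqrt t$, it is also at most
$t^{-d/2}\int_{|z|<\sqrt t}|z|^{-j}\dd z+t^{-j/2}\lesssim t^{-j/2}$. Define
\[
  \ell(t):=\log(1+\sqrt t)\ \text{ if } d=2,\qquad
  \ell(t):=\min\{1,\sqrt t\}\ \text{ if } d\geq3 .
\]
This function is nondecreasing and concave, so $\ell(t/3)\geq\ell(t)/3$.

\begin{lem}
  \label{lem:upper}
  For all $t>0$ and $x,y\in\Omega$,
  \[
    S_t(|\nabla\phi|)(x)\lesssim\frac{\phi(x)}{\ell(t)(1+t)^{(d-1)/2}},
    \qquad
    p_\Omega(t,x,y)\lesssim\frac{\phi(x)\phi(y)}{\ell(t)^2\,t^{d/2}} .
  \]
\end{lem}

\begin{proof}
  Write $S_t=S_{t/2}S_{t/2}$ and use \eqref{eq:free} on the inner factor.
  Similarly, write $p_\Omega(t,\cdot,\cdot)$ as a composition of three kernels at
  time $t/3$ and bound the middle one by $(4\pi t/3)^{-d/2}$. This gives
  \begin{align}
    \label{eq:split1}
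    S_t(r^{-j})&\lesssim(1+t)^{-j/2}\,S_{t/2}1\qquad(0\leq j\leq d-1),\\
    \label{eq:split2}
    p_\Omega(t,x,y)&\lesssim t^{-d/2}\,S_{t/3}1(x)\,S_{t/3}1(y).
  \end{align}
  In view of Lemma~\ref{lem:phi}(ii), it is then enough to prove
  \begin{equation}
    \label{eq:survival}
    S_t1\lesssim\phi/\ell(t).
  \end{equation}

  \emph{Step 1: a barrier.} Take $\delta$ and $N$ from
  Lemma~\ref{lem:phi}(iii). The function
  $E(t,\sigma):=\erf\big(\sigma/(2\delta\sqrt t)\big)$ solves
  $\p_tE=\delta^2\p_\sigma^2E$ and is concave in $\sigma\geq0$. Hence
  $V:=E(t,\phi)+\phi/\delta$ satisfies
  \[
    (\p_t-\Delta)V=(\delta^2-|\nabla\phi|^2)\,\p_\sigma^2E(t,\phi)\geq0
    \qquad\text{in }(0,\infty)\times N .
  \]
  Moreover $V\geq0$, $V\geq1$ on $\Omega\setminus N$, and $E(t,\phi)\to1$
  locally uniformly in $\Omega$ as $t\to0$. By the maximum principle in $N$, we
  have $S_tf\leq V$ for every $f\in\mathcal C_c(\Omega)$ with $0\leq f\leq1$.
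  Letting $f\uparrow1$,
  \begin{equation}
    \label{eq:barrier}
    S_t1\leq V\lesssim(1+t^{-1/2})\,\phi .
  \end{equation}
  This is \eqref{eq:survival}, except when $d=2$ and $t\geq2$.

  \emph{Step 2: $d=2$ and $t\geq2$.} The maximum principle gives
  $S_tf\leq\phi$ whenever $f\in\mathcal C_c(\Omega)$ and $0\leq f\leq\phi$, so
  $S_t\phi\leq\phi$. By Lemma~\ref{lem:phi}(i) and the inequality
  $\log s\leq s$,
  \[
    \ell(t)\leq\log(2\sqrt t)\leq\phi+C+\log(\sqrt t/r)\leq\phi+e^C\sqrt t/r .
  \]
  Apply $S_t$, and then use \eqref{eq:split1} and \eqref{eq:barrier}:
  \[
    \ell(t)\,S_t1\lesssim\phi+\sqrt t\,S_t(r^{-1})
    \lesssim\phi+S_{t/2}1\lesssim\phi .\qedhere
  \]
\end{proof}

\subsection{Estimates on the normalisation factor}

The next lemma says that $\kappa_t\phi^2$ is close to $1$ at the diffusive
scale.

\begin{lem}
  \label{lem:norm}
  For $t\geq2$, $s\in[t/2,t]$ and $y\in\R^d$,
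  \begin{equation}
    \label{eq:norm}
    \ird|1-\kappa_t\phi(z)^2|\,\Gamma(s,y-z)\dd z\lesssim\omega(t,y).
  \end{equation}
  If $d=2$, then also $|k_t-\kappa_t|\lesssim\kappa_t\,\omega(t,0)$.
\end{lem}

\begin{proof}
  If $d\geq3$, then $|1-\phi^2|\lesssim r^{-1}$, and \eqref{eq:norm} follows from
  \eqref{eq:free}. If $d=2$, put $L:=\log\sqrt t$ and $\theta:=\phi-L$. Then
  $\kappa_t=L^{-2}$ and $|\theta|\lesssim1+|\log(r/\sqrt t)|$, so
  \[
    |1-\kappa_t\phi^2|\leq\frac{2|\theta|}L+\frac{\theta^2}{L^2}
    \lesssim\frac1{\log t}\Big(\frac r{\sqrt t}+\frac{\sqrt t}r\Big).
  \]
  Now \eqref{eq:norm} follows from \eqref{eq:free} and
  $T_sr(y)\lesssim|y-x_*|+\sqrt t$.

  For the last assertion, the definition of $k_t$ and \eqref{eq:norm} give
  \[
    |k_t-\kappa_t|
    =k_t\left|\int_{\R^2}(1-\kappa_t\phi(z)^2)\,\Gamma(t,z)\dd z\right|
    \lesssim k_t\,\omega(t,0),
  \]
  so we only need $k_t\lesssim\kappa_t$. By Lemma~\ref{lem:phi}(i) there is
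  $0<R\lesssim1$ such that $\phi(z)\geq L$ whenever $|z-x_*|\geq R\sqrt t$. If
  $e$ is a unit vector with $e\cdot x_*\leq0$, this region contains the
  half-plane $\{z\cdot e\geq R\sqrt t\}$. The integral of $\Gamma(t,\cdot)$ over
  that half-plane is a positive number depending only on $R$. Hence
  $1/k_t\gtrsim L^2$.
\end{proof}

\section{$L^1$ estimates with weight $\phi$}
\label{sec:L1}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
  Take $f\in\mathcal C_c^\infty(\R^d)$ with $|f|\leq1$, and let
  $w(s):=\phi\,T_sf$ on $\Omega$. Since $\phi$ is harmonic,
  \[
    (\p_s-\Delta)w=-2\nabla\phi\cdot\nabla T_sf .
  \]
  The function $T_sf$ is in the Schwartz class, while $\phi$ vanishes on
  $\p\Omega$ and has bounded gradient. Thus $w(s)$ lies in the domain of the
  Dirichlet Laplacian, and $w\in\mathcal C^1([0,t];L^2(\Omega))$. Integrating the
  derivative of $s\mapsto S_{t-s}w(s)$ and then changing $s$ to $t-s$, we obtain
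  Duhamel's formula
  \begin{equation}
    \label{eq:duhamel}
    S_t(\phi f)-\phi\,T_tf
    =2\int_0^tS_s\big(\nabla\phi\cdot\nabla T_{t-s}f\big)\dd s .
  \end{equation}
  We have
  $\|\nabla T_{t-s}f\|_\infty\leq\|\nabla\Gamma(t-s,\cdot)\|_1\lesssim(t-s)^{-1/2}$.
  Lemma~\ref{lem:upper} therefore gives
  \begin{equation}
    \label{eq:dual}
    |S_t(\phi f)-\phi\,T_tf|\lesssim I(t)\,\phi,\qquad
    I(t):=\int_0^t\frac{\mathrm ds}{\sqrt{t-s}\;\ell(s)(1+s)^{(d-1)/2}},
  \end{equation}
  almost everywhere in $\Omega$, and hence everywhere by continuity. Splitting
  the integral at $t/2$, for $t\geq1$,
  \[
    I(t)\lesssim\frac{t^{1-d/2}}{\ell(t)}
    +\frac1{\sqrt t}\int_0^t\frac{\mathrm ds}{\ell(s)(1+s)^{(d-1)/2}} .
  \]
  The last integral converges at $s=0$. It is $O(1)$ if $d\geq4$ and
  $O(\log(1+t))$ if $d=3$. If $d=2$ it is $O(\sqrt t/\log(1+t))$, as one sees by
  splitting at $s=\sqrt t$. In every case $I(t)\lesssim\eps(t)$. To conclude,
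  evaluate \eqref{eq:dual} at $x$, divide by $\phi(x)$ and take the supremum
  over $f$.
\end{proof}

\section{Uniform estimates}
\label{sec:uniform}

\subsection{Uniform convergence in dimensions $d\geq2$}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
  Fix $t\geq2$. For $x\in\Omega$ define the following functions of $z\in\R^d$,
  with $q_x=0$ outside $\Omega$:
  \[
    q_x(z):=\frac{p_\Omega(t/2,x,z)}{\phi(x)\phi(z)},\qquad
    \Gamma_x(z):=\Gamma(t/2,x-z).
  \]
  By symmetry and the semigroup property,
  \begin{equation}
    \label{eq:three}
    \begin{aligned}
      &\frac{p_\Omega(t,x,y)}{\phi(x)\phi(y)}-\kappa_t\Gamma(t,x-y)
      =\ird\big(\phi^2q_xq_y-\kappa_t\Gamma_x\Gamma_y\big)\\
      &\quad=\ird q_x\,(\phi^2q_y-\Gamma_y)
      +\ird q_x\,(1-\kappa_t\phi^2)\Gamma_y
      +\ird\kappa_t\Gamma_y\,(\phi^2q_x-\Gamma_x).
    \end{aligned}
  \end{equation}
  In each of the last three integrals the first factor, $q_x$ or
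  $\kappa_t\Gamma_y$, is $\lesssim\kappa_tt^{-d/2}$; for $q_x$ this is
  Lemma~\ref{lem:upper}. The remaining factor has $L^1$ norm
  $\lesssim\omega(t,y)$. In the middle integral this is \eqref{eq:norm}. In the
  other two it is Theorem~\ref{thm:L1}, because
  $\eps(t/2)\lesssim\omega(t,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\geq2$]
  By the mean value theorem,
  $|\Gamma(t,x-y)-\Gamma(t,x)|\lesssim|y|\,t^{-(d+1)/2}$. Multiplying the estimate
  of Theorem~\ref{thm:kernel} by $\phi(x)\phi(y)u_0(y)$ and integrating in $y$,
  we get
  \begin{equation}
    \label{eq:final}
    |u(t,x)-\kappa_tm_\phi\phi(x)\Gamma(t,x)|
    \lesssim\frac{\kappa_t\phi(x)}{t^{d/2}}
    \int_\Omega\Big(\omega(t,y)+\frac{|y|}{\sqrt t}\Big)u_0(y)\phi(y)\dd y .
  \end{equation}
  For $d\geq3$ this gives (i), since $t^{-1/2}\lesssim\eps(t)$.

  For $d=2$ we have $|x_*|\leq|x_0|+\diam U$, so that
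  \[
    \omega(t,y)\lesssim\frac1{\log t}+\frac{|y|+|x_0|}{\sqrt t}.
  \]
  Hence the right-hand side of \eqref{eq:final} is bounded by that of (ii). By
  Lemma~\ref{lem:norm}, replacing $\kappa_t$ by $k_t$ on the left costs at most
  $C\kappa_tt^{-1}\phi(x)\,m_\phi\,\omega(t,0)$, which obeys the same bound.
\end{proof}

\subsection{Uniform convergence in dimension $d=1$}
\label{sec:d1}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=1$]
  Here the implicit constants depend only on $M$, and primes on $\Gamma$ denote
  space derivatives. With $\xi:=\phi(x)$ and $\eta:=\phi(y)$, the reflection
  formula reads $p_\Omega(t,x,y)=\Gamma(t,\xi-\eta)-\Gamma(t,\xi+\eta)$. Therefore
  \[
    p_\Omega(t,x,y)-\frac{\xi\eta}t\,\Gamma(t,\xi)
    =\Gamma(t,\xi-\eta)-\Gamma(t,\xi+\eta)+2\eta\,\Gamma'(t,\xi)=:F(\xi).
  \]
  We have $F(0)=0$, and Taylor's formula in $\eta$ gives
  $|F'|\leq\eta^2\|\Gamma'''(t,\cdot)\|_\infty\lesssim\eta^2t^{-2}$. So
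  $|F(\xi)|\lesssim\xi\eta^2t^{-2}$.

  Next, $1/k_t=tJ(x_0/\sqrt t)$, where
  $J(z):=\int_z^\infty(s-z)^2\,\Gamma(1,s)\dd s$ is smooth and positive, with
  $J(0)=1$. As $1/J$ is Lipschitz on $[-M,M]$, we have
  $|k_t-1/t|\lesssim|x_0|\,t^{-3/2}$. Together with
  $|\Gamma(t,\xi)-\Gamma(t,x)|\lesssim|x_0|/t$ and $\Gamma\leq t^{-1/2}$, this
  yields
  \[
    |t^{-1}\Gamma(t,\xi)-k_t\Gamma(t,x)|\lesssim|x_0|\,t^{-2}.
  \]
  Since $\eta\leq|y|+|x_0|$, we conclude that
  \[
    |p_\Omega(t,x,y)-k_t\phi(x)\phi(y)\Gamma(t,x)|
    \lesssim\frac{\phi(x)\phi(y)}{t^2}\,(|y|+|x_0|).
  \]
  Integrating against $u_0(y)$ proves (iii).
\end{proof}

\begin{rem}
  \label{rem:M}
  The constant in (iii) depends on $M$ in \cite{CGQ} too; this is stated in
  Theorem~1.10(iii) there, from which (iii) is deduced. The dependence cannot
  be avoided if $C$ is to be independent of $x_0$. Indeed, take $x_0=M\sqrt t$.
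  Then $J(M)\leq16M^{-3}\Gamma(1,M)$, so
  $k_t\Gamma(t,x_0)\geq M^3t^{-3/2}/16$, whereas
  $p_\Omega(t,x,y)\leq\phi(x)\phi(y)t^{-3/2}$. Choosing $x$ and the support of
  $u_0$ close to $x_0$ shows that $C$ must grow at least like $M^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGR} K.~Bogdan, T.~Grzywny and M.~Ryznar,
  Heat kernel estimates for the fractional Laplacian with Dirichlet conditions,
  \emph{Ann. Probab.} 38 (2010), 1901--1923.

\bibitem{CGQ} J.~A.~Ca\~nizo, A.~G\'arriz and F.~Quir\'os,
  Large-time estimates for the Dirichlet heat equation in exterior domains,
  arXiv:2503.01492 (2025).

\bibitem{CMS} P.~Collet, S.~Mart\'inez and J.~San Mart\'in,
  Asymptotic behaviour of a Brownian motion on exterior domains,
  \emph{Probab. Theory Related Fields} 116 (2000), 303--316.

\bibitem{Davies} E.~B.~Davies,
  \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

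\bibitem{DW} D.~Denisov and V.~Wachtel,
  Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DR} J.~Dom\'inguez-de-Tena and A.~Rodr\'iguez-Bernal,
  Asymptotic behaviour of the heat equation in an exterior domain with general
  boundary conditions I. The case of integrable data, arXiv:2407.12406 (2024).

\bibitem{Doob} J.~L.~Doob,
  Conditional Brownian motion and the boundary limits of harmonic functions,
  \emph{Bull. Soc. Math. France} 85 (1957), 431--458.

\bibitem{Friedman} A.~Friedman,
  \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
  \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
  Springer, 1983.

\bibitem{GS} A.~Grigor'yan and L.~Saloff-Coste,
  Dirichlet heat kernel in the exterior of a compact set,
  \emph{Comm. Pure Appl. Math.} 55 (2002), 93--133.

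\bibitem{GySC} P.~Gyrya and L.~Saloff-Coste,
  \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains},
  Ast\'erisque 336, 2011.

\bibitem{H} L.~A.~Herraiz,
  A nonlinear parabolic problem in an exterior domain,
  \emph{J. Differential Equations} 142 (1998), 371--412.

\bibitem{Hunt} G.~A.~Hunt,
  Some theorems concerning Brownian motion,
  \emph{Trans. Amer. Math. Soc.} 81 (1956), 294--319.

\bibitem{U} K.~Uchiyama,
  The transition density of Brownian motion killed on a bounded set,
  \emph{J. Theoret. Probab.} 31 (2018); arXiv:1603.03902.

\bibitem{Zhang} Q.~S.~Zhang,
  The global behavior of heat kernels in exterior domains,
  \emph{J. Funct. Anal.} 200 (2003), 160--176.

\end{thebibliography}

\end{document}
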